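# Shock formation and global regularity of nonlinear sound waves in media with fractional diffusion and molecular relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law attenuation of ultrasound is often modeled by adding the fractional diffusion $b(-\Delta)^\alpha\psi_t$ to the Kuznetsov or Westervelt equation. We determine when this term prevents shocks in $\mathbb R^n$, for every $n\ge1$ and in the presence of a general memory term. The threshold is $\alpha=1/2$. For $\alpha>1/2$, solutions of any size remain smooth as long as they stay bounded and the equation does not degenerate. For Westervelt-type equations with a uniformly monotone equation of state, all smooth solutions are then global. For $\alpha=1/2$, there are no shocks of small amplitude. For $\alpha<1/2$, every sufficiently thin spherical pulse of small amplitude develops a shock, whatever its profile. The proofs rest on a Hölder estimate for time averages of the pressure and on a two-sided oscillation estimate for $2\times2$ hyperbolic systems with sources of negative regularity.

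## 1. Introduction

Intense ultrasonic waves steepen as they travel, while absorption smooths them. In soft tissue, absorption grows like a non-integer power of the frequency [6, 25]. Whether it stops shocks from forming matters in practice, since shocks are exploited in lithotripsy and unwanted in imaging.

This work studies the competition between the two effects for the nonlocal Kuznetsov equation

$$\psi_{tt}-c^2\Delta\psi+b(-\Delta)^\alpha\psi_t+\int_0^t g(r)\Delta\psi(t-r)\,dr=\big(k\psi_t^2+\sigma|\nabla\psi|^2\big)_t \tag{1.1}$$

in $\mathbb R^n$, where $0\le\alpha<1$. The memory term describes molecular relaxation.

Nikolić and Said-Houari [20] close their study of relaxing media with several open problems. Two of them are to justify the gradient blow-up seen in simulations of the Kuznetsov equation with negligible diffusivity, and to understand fractional diffusion. We treat them together and find the order of diffusion at which gradient blow-up disappears.

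The main obstacle is that (1.1) has no maximum principle. For $\alpha>1/2$, we regain one by averaging the pressure over short time intervals, and then separate the fast diffusive time scale from a slower one.

For $\alpha<1/2$, the difficulty is to control the amplitude up to the singular time, since the nonlocal term couples waves traveling in opposite directions. Here we use information from the future. A solution that stays smooth and small until time $T$ cannot be steep before $T$, and we quantify this by

$$|W(t,x)-W(t,x')|\lesssim\frac{|x-x'|}{\min(t,T-t)}+B^{1/2}|x-x'|^{1/2-\alpha},$$

where $W$ solves a reduced one-dimensional system and $B$ measures its source. This bound is strong enough to control the amplitude at time $T$ itself.

The main result is Theorem 3.1. Section 2 describes the model and earlier work. Section 3 states the result and settles short-time existence. Section 4 proves the result up to four estimates, which are established in Sections 5–7. We end with open problems and an appendix of auxiliary inequalities.

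## 2. Acoustic waves in media with power-law attenuation

In (1.1), $\psi$ is the acoustic velocity potential, so $\psi_t$ is proportional to the pressure and $\nabla\psi$ to the particle velocity. The choices $\sigma=1$ and $\sigma=0$ give the Kuznetsov and Westervelt nonlinearities. The damping is that of Chen and Holm [6], and it produces attenuation proportional to the frequency raised to the power $2\alpha$.

The Jordan–Moore–Gibson–Thompson (JMGT) model of [20] contains the additional term $\tau\psi_{ttt}$ and has $\alpha=1$. Once $\alpha<1$, this term has to be dropped.

**Remark 2.1.** Let $\tau>0$, $\alpha<1$, and $g\in L^1(0,\infty)$, with Laplace transform $\hat g$. The linearized third-order equation has the dispersion relation

$$P_0(\lambda)=\hat g(\lambda)|\xi|^2,\qquad P_0(\lambda)=\tau\lambda^3+\lambda^2+b|\xi|^{2\alpha}\lambda+c^2|\xi|^2 .$$

Fix $R$ so large that $|\hat g|<c^2/2$ on $\{\operatorname{Re}\lambda\ge R\}$, and let $|\xi|$ be large. Then $P_0(-2R-1/\tau)>0$, so $P_0$ has a real root below $-2R-1/\tau$. Since the roots add up to $-1/\tau$, another one has real part above $R$.

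On the line $\operatorname{Re}\lambda=R$ we have $|P_0|\ge c^2|\xi|^2/2$. Indeed, the real part obeys this bound if $|\operatorname{Im}\lambda|^2\le c^2|\xi|^2/(6\tau R+2)$, and otherwise the cubic term dominates. By Rouché's theorem, the dispersion relation has a root with $\operatorname{Re}\lambda>R$. Thus Hadamard's condition for well-posedness fails.

For $\alpha=1$ and $g=0$, global existence for (1.1) is known under various smallness conditions [19, 10, 4]. Time-fractional damping has been studied locally in time or for small data; see, for example, [16, 18]. For the JMGT–Westervelt equation on bounded domains, Nikolić and Winkler [21] exclude gradient blow-up and exhibit amplitude blow-up. Without damping and memory, shock formation for quasilinear waves is classical [15, 2, 7].

The closest results concern the scalar fractal Burgers equation $u_t+uu_x+(-\partial_x^2)^\alpha u=0$. Its solutions are smooth for $\alpha\ge1/2$ [14] and can form shocks for $\alpha<1/2$ [1, 11, 14]. There the amplitude is controlled by the maximum principle. Oh and Pasqualotto [22] construct bounded solutions with gradient blow-up for a class of scalar equations without a maximum principle. When $1/3\le\alpha<1/2$, their data form a set of positive codimension. We are not aware of a corresponding threshold result for the acoustic equations, even in one dimension.

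## 3. Theoretical preliminaries and the main result

We allow a general equation of state and consider

$$\big(\beta(\psi_t)-\sigma|\nabla\psi|^2\big)_t-c^2\Delta\psi+b(-\Delta)^\alpha\psi_t+g*\Delta\psi=0,\qquad(\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1), \tag{3.1}$$

where $*$ is convolution in time over $(0,t)$. Equation (1.1) corresponds to $\beta(v)=v-kv^2$.

**Assumptions on the medium.**

- (A1) $b,c>0$, $\sigma\in\mathbb R$, and $0\le\alpha<1$.
- (A2) $g\in W^{1,1}(0,T)$ for every $T>0$.
- (A3) $\beta\in C^\infty(\mathbb R)$, $\beta(0)=0$, and $\beta'(0)=1$.

We put $k=-\beta''(0)/2$ and let $I$ be the largest open interval containing $0$ on which $\beta'>0$. For (1.1) with $k>0$, this is $I=(-\infty,1/(2k))$. Part of the result uses the additional hypothesis

$$\sigma=0\quad\text{and}\quad0<\inf\beta'\le\sup\beta'<\infty. \tag{N}$$

### 3.1. Notation

We write $\gamma=2\alpha$, $\Lambda=(-\Delta)^{1/2}$, $m=[n/2]+3$, and

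$$v=\psi_t,\quad z=\nabla\psi,\quad U=(v,z),\quad a=\beta'(v),\quad q=\beta(v)-\sigma|z|^2 .$$

The Hölder seminorm in space is $[\,\cdot\,]_s$, and $\Delta_j$, $j\ge-1$, are the Littlewood–Paley blocks. The symbol $\star$ denotes convolution in space, and $\varphi_\eta$ is a standard nonnegative mollifier supported in the ball $B_\eta$. We abbreviate $\|\cdot\|_{L^p}$ by $\|\cdot\|_p$.

### 3.2. The main result

We always take $\psi_0,\psi_1\in H^\infty(\mathbb R^n)=\bigcap_jH^j(\mathbb R^n)$ with $\psi_1(\mathbb R^n)\subset I$. By Proposition 3.2 below, there is a unique maximal solution $\psi\in C^2([0,T_*);H^\infty)$ for which $v$ takes values in $I$.

**Theorem 3.1.** *Let $n\ge1$ and assume* (A1)–(A3).

**(i)** *Let $1/2<\alpha<1$. If $T_*<\infty$, then $(\psi_t,\sigma\nabla\psi)$ does not stay in any compact subset of $I\times\mathbb R^n$. Under* (N)*, we have $T_*=\infty$ for all data. If in addition $g=0$, then $\|\psi_t(t)\|_\infty\to0$ as $t\to\infty$.*

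**(ii)** *Let $\alpha=1/2$. There is $\varepsilon_0>0$ such that every solution with $|U|\le\varepsilon_0$ on $[0,T_*)\times\mathbb R^n$ is global.*

**(iii)** *Let $0\le\alpha<1/2$, $kc^2+\sigma\ne0$, and $R_0>0$. There are $\delta_0,C>0$ with the following property. Suppose that the data are radial, that $U(0)$ is supported in $\{R_0\le|x|\le R_0+\ell\}$, and that $\varepsilon=\|U(0)\|_\infty$ satisfies*

$$0<\varepsilon\le\delta_0,\qquad\ell^{\,1-2\alpha}\le\delta_0\,\varepsilon. \tag{3.2}$$

*Then*

$$T_*\le\frac{C\ell}{\varepsilon},\qquad\sup_{t<T_*}\|U(t)\|_\infty\le C\varepsilon,\qquad\limsup_{t\uparrow T_*}\|\nabla U(t)\|_\infty=\infty .$$

### 3.3. Discussion of the main result

- For the Kuznetsov and Westervelt equations with $k>0$ and $\alpha\in[0,1)$, shocks of arbitrarily small amplitude exist **if and only if** $\alpha<1/2$. For $\alpha>1/2$ there are no shocks of any amplitude: a solution can end only by becoming unbounded or by approaching the degeneracy $2k\psi_t=1$.
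- Under (N) with $k\ne0$, and for $\alpha\neq1/2$, all smooth solutions are global if and only if $\alpha>1/2$. This holds in every dimension, without symmetry or smallness.
- Part (iii) imposes no condition on the shape or the derivatives of the pulse. Condition (3.2) says that the Gol'dberg number, which compares nonlinearity with absorption, is large.
- The kernel needs no sign, monotonicity, or decay. In particular, exponentially and polynomially fading memory lead to the same threshold.
- For $\alpha=1/2$, large amplitudes are not covered.

### 3.4. Short-time existence

After rescaling space, we assume from now on that $c=1$. The equation becomes

$$av_t-2\sigma z\cdot\nabla v-\operatorname{div}(z-g*z)+b\Lambda^\gamma v=0,\qquad z_t=\nabla v. \tag{3.3}$$

For a multi-index $\kappa$, set $\tilde v=\partial^\kappa v$, $\tilde z=\partial^\kappa z$, and $e_\kappa=a\tilde v^2+|\tilde z|^2-2\tilde z\cdot(g*\tilde z)$. Differentiating (3.3) and multiplying by $2\tilde v$ gives

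$$\begin{aligned}\partial_te_\kappa&-2\operatorname{div}\big(\sigma z\tilde v^2+\tilde v(\tilde z-g*\tilde z)\big)+2b\tilde v\Lambda^\gamma\tilde v\\&=(a_t-2\sigma\operatorname{div}z)\tilde v^2-2\tilde z\cdot\big(g(0)\tilde z+g'*\tilde z\big)+2\tilde v\big(2\sigma[\partial^\kappa,z]\cdot\nabla v-[\partial^\kappa,a]v_t\big).\end{aligned} \tag{3.4}$$

**Proposition 3.2.** *Problem* (3.1) *has a unique maximal solution as above. If $T_*<\infty$ and $U$ stays in a compact subset of $I\times\mathbb R^n$, then*

$$\int_0^{T_*}\big(\|\nabla U\|_\infty+\|\Lambda^\gamma v\|_\infty\big)^2dt=\infty. \tag{3.5}$$

*Proof.* Consider a bounded time interval on which $U$ stays in such a compact set. For $j\ge m$, put

$$E(t)=\sup_{t'\le t}\|U(t')\|_{H^j}^2,\qquad\Theta(t)=1+\|\nabla U\|_\infty+\|\Lambda^\gamma v\|_\infty+\int_0^t\|\nabla U\|_\infty\,dt' .$$

Since $\gamma-1\le\alpha$, equation (3.3) and Lemma A.1 yield

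$$\|v_t\|_\infty\le C\Theta,\qquad\|v_t\|_{H^{j-1}}\le C\big(\Theta E^{1/2}+\|\Lambda^\alpha v\|_{H^j}\big).$$

We integrate (3.4) in space and sum over $|\kappa|\le j$. By Lemma A.1, the right-hand side is at most $C\Theta^2E$ plus half of the dissipation. The memory part of $e_\kappa$ is handled by $\|g*\tilde z\|_2^2\le C\int_0^tE\,dt'$. Hence

$$E(t)\le CE(0)+C\int_0^t\Theta^2E\,dt'. \tag{3.6}$$

For $j=m$ we have $\Theta\le C(1+E^{1/2})$, so (3.6) closes for a short time. For larger $j$ it is then a linear inequality.

The same computation applies to the Friedrichs regularization of (3.3) and, in $L^2$, to the difference of two solutions. Existence and uniqueness follow as for symmetric hyperbolic systems [24, Chapter 16]. If the integral in (3.5) is finite, then (3.6) bounds all Sobolev norms up to $T_*$. We can then restart at $T_*$, treating the past history as a source term. ∎

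## 4. Proof of the main result

The proof uses four estimates, whose proofs are postponed. The first two concern strong diffusion.

**Proposition 4.1.** *Let $1<\gamma<2$ and let $T\le T_*$ be finite. Suppose that* (N) *holds, or that $(v,\sigma z)$ stays in a compact subset of $I\times\mathbb R^n$ for $t<T$. Then for some $s\in(0,1)$,*

$$\sup_{t<T}\big(\|v\|_{C^s}+\|z\|_\infty\big)<\infty .$$

*If* (N) *holds, $g=0$, and $T_*=\infty$, then $v$ is bounded and uniformly Hölder continuous on $[0,\infty)\times\mathbb R^n$.*

**Proposition 4.2.** *Let $1<\gamma<2$ and let $T\le T_*$ be finite. If $U$ stays in a compact subset of $I\times\mathbb R^n$ and $v$ is bounded in $C^s$ for $t<T$, where $0<s<1$, then $U\in L^2(0,T;H^m)$.*

The third estimate shows that weak diffusion does not carry roughness into a quiet region.

**Proposition 4.3.** *Let $0\le\gamma<1$. There are $\varepsilon_1,T_0,C>0$ with the following property. If $U(0)=0$ in $B_3$, $T\le T_0$, $T<T_*$, and $\bar\varepsilon=\sup_{t\le T}\|U\|_\infty\le\varepsilon_1$, then*

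$$|\nabla U|+|U_t|\le C\bar\varepsilon\quad\text{on }[0,T]\times B_1 .$$

The last estimate concerns a general $2\times2$ system

$$W_t+F(W)_x=S\quad\text{on }[0,T]\times\mathbb R, \tag{4.1}$$

with smooth flux, strictly hyperbolic and genuinely nonlinear at $W=0$. Near $0$ we use Riemann invariants $(r_1,r_2)$ as coordinates, normalized by

$$r_i(0)=0,\qquad\nabla r_i\,DF=\lambda_i\nabla r_i,\qquad\partial\lambda_i/\partial r_i>0 .$$

We work in a small closed square $Q$ in these coordinates, on which $\max\lambda_1<\min\lambda_2$. An *$i$-characteristic* of a function $\widetilde W$ is a solution of $\dot\xi=\lambda_i(\widetilde W(t,\xi))$.

**Proposition 4.4.** *Let $0\le\gamma<1$. There are $\varepsilon_2,C>0$, depending only on $F$ and $\gamma$, with the following property. Let $T\le1$, and let $W\in C^1$ be a solution of* (4.1) *with bounded first derivatives such that*

$$|W|\le\varepsilon_2,\qquad\|\varphi_\eta\star S(t)\|_\infty\le B\eta^{-\gamma}\quad(0<\eta\le1,\ 0\le t\le T). \tag{4.2}$$

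*Then for each $\delta\in(0,1]$ there is a continuous function $\widetilde W$, uniformly Lipschitz in $x$, with $|\widetilde W|\le\varepsilon_2$ and $\widetilde W=W$ at $t=0$ and $t=T$. Along every $i$-characteristic of $\widetilde W$, the oscillation of $r_i(\widetilde W)$ is at most*

$$\mathcal E=C\big(\delta+BT^{1-\gamma}\delta^{-\gamma}\big). \tag{4.3}$$

### Proof of Theorem 3.1(i)

Suppose that $T_*<\infty$, and that either (N) or the compactness condition holds. Propositions 4.1 and 4.2 give $U\in L^2(0,T_*;H^m)$. Since $m>n/2+2$, this contradicts (3.5).

Now assume (N) and $g=0$. Testing (3.3) with $v$ shows that $\|U\|_2$ is bounded and that $\int_0^\infty\|\Lambda^\alpha v\|_2^2\,dt<\infty$. Splitting into low, intermediate, and high frequencies, we have for each $\delta>0$

$$\|v\|_\infty\le\delta\big(\|v\|_2+\|v\|_{C^s}\big)+C_\delta\|\Lambda^\alpha v\|_2 .$$

Thus $\int_t^{t+1}\|v\|_\infty\,dt'\to0$. Uniform continuity in time yields $\|v(t)\|_\infty\to0$. ∎

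### Proof of Theorem 3.1(ii)

Suppose that $T_*<\infty$. Put $V=(q,\Lambda\psi)^T$ and $f=v-q$. Since $f$ vanishes to second order at $U=0$, Lemma A.1 gives, for small $\varepsilon_0$,

$$\|f\|_{H^m}\le C\varepsilon_0\|U\|_{H^m},\qquad\|U\|_{H^m}\le C\|V\|_{H^m}.$$

Moreover,

$$V_t+\Lambda\mathbb AV=\Lambda\begin{pmatrix}g*\Lambda\psi-bf\\f\end{pmatrix},\qquad\mathbb A=\begin{pmatrix}b&1\\-1&0\end{pmatrix}.$$

The eigenvalues of $\mathbb A$ have positive real parts, so $\int_0^\infty|\xi|\,|e^{-t|\xi|\mathbb A}|\,dt$ is finite and independent of $\xi\neq0$. Young's inequality in time and Plancherel's theorem give, in the norm of $L^2(0,t;H^m)$,

$$\|V\|\le T_*^{1/2}C\|V(0)\|_{H^m}+C\varepsilon_0\|V\|+C\|g*V\|,$$

with $C$ independent of $T_*$ and the data. We absorb the second term. Since

$$\|g*V\|^2_{L^2(0,t;H^m)}\le T_*\|g\|_{L^\infty(0,T_*)}^2\int_0^t\|V\|^2_{L^2(0,t';H^m)}\,dt', \tag{4.4}$$

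Gronwall's lemma yields $U\in L^2(0,T_*;H^m)$. This contradicts (3.5). ∎

### Proof of Theorem 3.1(iii)

Rescaling $t$, $x$, and $\psi$ by a common factor changes only $b$ and $g$, so we may take $R_0=3$. By uniqueness, the solution is radial. In this proof $\varrho=|x|$, and $z$ denotes $\psi_\varrho$.

**Step I: Reduction to a $2\times2$ system.** Following MacCamy [17], let $\mathfrak g\in W^{1,1}(0,1)$ solve $\mathfrak g=g+g*\mathfrak g$. Equation (3.1) then reads

$$\Delta\psi=(q_t+b\Lambda^\gamma v)+\mathfrak g*(q_t+b\Lambda^\gamma v).$$

Integrating $\mathfrak g*q_t$ by parts, we find that $W=(q,z)$ satisfies $W_t+F(W)_\varrho=(S_1,0)$ for $\varrho>0$, where

$$F(q,z)=\big(-z,\,-\beta^{-1}(q+\sigma z^2)\big),$$

$$S_1=\frac{n-1}{\varrho}z-b\Lambda^\gamma v-b\,\mathfrak g*\Lambda^\gamma v-\mathfrak g(0)q+\mathfrak g(t)q|_{t=0}-\mathfrak g'*q .$$

The characteristic speeds solve $\lambda^2+v_z\lambda-v_q=0$, where $v=q+kq^2+\sigma z^2+O(|W|^3)$. At $W=0$ they equal $\pm1$, with eigenvectors $(1,\mp1)$, and their derivatives in these directions are $\pm(k+\sigma)\ne0$. The system is therefore strictly hyperbolic and genuinely nonlinear near $0$.

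Let $\chi(\varrho)\in[0,1]$ be smooth, equal to $0$ for $\varrho\le1/2$ and to $1$ for $\varrho\ge1$. Then $\chi W$ solves (4.1) on the whole line with

$$S=\chi\,(S_1,0)+\big(F(\chi W)_\varrho-\chi F(W)_\varrho\big).$$

We claim that, under the assumptions of Proposition 4.3, the source bound in (4.2) holds with $B=C\bar\varepsilon$. The last bracket is supported in $[1/2,1]$, where it is $O(\bar\varepsilon)$ by that proposition. The terms of $\chi S_1$ without $\Lambda^\gamma$ are also $O(\bar\varepsilon)$. Finally,

$$\big(\varphi_\eta\star(\chi\Lambda^\gamma v)\big)(\varrho)=\int_{\mathbb R^n}v\,\Lambda^\gamma\phi\,dx,\qquad\phi(x)=\frac{\varphi_\eta(\varrho-|x|)\chi(|x|)}{|\mathbb S^{n-1}|\,|x|^{n-1}} .$$

Since $\|\phi\|_1\le1$ and $\|\nabla\phi\|_1\le C/\eta$, Lemma A.3 bounds this by $C\bar\varepsilon\eta^{-\gamma}$. The same estimate covers $\mathfrak g*\Lambda^\gamma v$, which proves the claim.

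**Step II: The amplitude stays small.** Choose $C_0\ge1$ such that $C_0^{-1}|U|\le\max_i|r_i(W)|\le C_0|U|$ near $0$. Put $T_1=C_1\ell/\varepsilon$, where $C_1\ge1$ depends only on $F$ and is fixed in Step III. By (3.2), $T_1\le C_1\delta_0$, which is below $\min(1,T_0)$ for small $\delta_0$.

Suppose that $T\le T_1$, $T<T_*$, and $|U|\le3C_0^2\varepsilon$ up to time $T$. We apply Proposition 4.4 to $\chi W$ with $\delta=\delta_0\varepsilon$. By Step I and (3.2),

$$\mathcal E\le C\big(\delta_0\varepsilon+C_1\ell^{1-\gamma}\delta_0^{-\gamma}\big)\le CC_1\delta_0^{1-\gamma}\varepsilon. \tag{4.5}$$

Following characteristics back to $t=0$ gives $|r_i(\chi W(T))|\le C_0\varepsilon+\mathcal E\le2C_0\varepsilon$ for small $\delta_0$. Hence $|U(T)|\le2C_0^2\varepsilon$ for $\varrho\ge1$. For $\varrho\le1$, Proposition 4.3 gives $|U(T)|\le CT\varepsilon\le\varepsilon$. By continuity, $|U|\le2C_0^2\varepsilon$ for all $t<T_*$ with $t\le T_1$.

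**Step III: Characteristics cross.** Suppose that $T_*>T_1$, and let $\widetilde W$ be the function from Step II with $T=T_1$. Initially, some $|r_i|$ is at least $\varepsilon/C_0$ at a point of $J=[3,3+\ell]$, whereas $r_i$ vanishes at both ends of $J$. Thus there are $\varrho_-<\varrho_+$ in $J$ with

$$r_i(W(0,\varrho_-))-r_i(W(0,\varrho_+))\ge\varepsilon/C_0 .$$

Let $\xi_\pm$ be the $i$-characteristics of $\widetilde W$ starting at $\varrho_\pm$. They cannot meet, because $\widetilde W$ is Lipschitz in space.

Let $j\ne i$ and $t_1=2\ell/(\min\lambda_2-\max\lambda_1)$. For $t\ge t_1$, the $j$-characteristic through $(t,\xi_\pm(t))$ starts at distance at least $2\ell$ from $\varrho_\pm$, hence outside $J$. Therefore $|r_j(\widetilde W)|\le\mathcal E$ at these points. With $\nu_0=\min_Q\partial\lambda_i/\partial r_i$, we obtain from (4.5), for small $\delta_0$,

$$\dot\xi_--\dot\xi_+\ge\nu_0\Big(\frac{\varepsilon}{C_0}-2\mathcal E\Big)-C\mathcal E\ge\frac{\nu_0\varepsilon}{2C_0}\qquad(t_1\le t\le T_1).$$

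Also $\xi_+(t_1)-\xi_-(t_1)\le C_2\ell$, with $C_2$ depending only on $F$. The two curves thus meet by the time $t_1+2C_0C_2\ell/(\nu_0\varepsilon)$. For a suitable $C_1=C_1(F)$ this time is less than $T_1$, a contradiction.

Hence $T_*\le T_1$, and Step II gives the amplitude bound. Since $\|\Lambda^\gamma v\|_\infty\le C\|v\|_{W^{1,\infty}}$, criterion (3.5) shows that $\nabla U$ is unbounded. ∎

## 5. Regularity analysis above the threshold

In this section $1<\gamma<2$. We introduce $p=q+b\Lambda^\gamma\psi$ and split (3.1) into

$$\beta(\psi_t)+b\Lambda^\gamma\psi=G:=p+\sigma|z|^2, \tag{5.1}$$

$$p_t=\operatorname{div}(z-g*z)=b^{-1}\Lambda^{2-\gamma}\big(q-p+g*(p-q)\big). \tag{5.2}$$

The first equation is parabolic of order $\gamma$ and the second of order $2-\gamma$. At small scales $p$ therefore evolves more slowly than $v$ exactly when $\gamma>1$.

### 5.1. A Hölder estimate for the fast equation

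The next lemma needs only time regularity of $G$. Step II of its proof uses the doubling of variables from [13, 14], together with the observation from [23] that distant values compensate for a rough coefficient.

**Lemma 5.1.** *Let $0<a_0\le a_1$. There are $0<s<\min(1/2,2-\gamma)$ and $C_*$, depending only on $n,\gamma,b,a_0,a_1$, with the following property. Let $\psi\in C^2([0,T'];H^\infty)$ solve* (5.1)*, with $a_0\le\beta'\le a_1$ on the range of $v$. Let $0<h_0\le t_0<T'$, and suppose that*

$$\|G(t)-G(t-h)\|_\infty\le Ph^{s/\gamma}\qquad(t_0\le t\le T',\ 0<h\le h_0).$$

*Put $N=\sup_{t\le T'}[v]_s$ and $M_0=\sup_{t\le t_0}([v]_s+[v]_{2s})$. Then, for the same $t$ and $h$,*

$$\|v(t)-v(t-h)\|_\infty\le C_*(N+P)h^{s/\gamma}. \tag{5.3}$$

*Moreover, with $C(h_0)$ independent of $T'$,*

$$N\le C_*P+C(h_0)\Big(M_0+\sup_{t\le T'}\|v\|_\infty\Big). \tag{5.4}$$

*Proof.* **Step I: Time increments.** Let $\eta=h^{1/\gamma}$. Mollifying $\beta(v)$ by $\varphi_\eta$ changes it by at most $a_1N\eta^s$. The function $\Lambda^\gamma\varphi_1$ has mean zero and decays like $|x|^{-n-\gamma}$, so $\|\Lambda^\gamma\varphi_\eta\star v\|_\infty\le CN\eta^{s-\gamma}$. The time increment of the mollified equation (5.1) now gives

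$$\|\beta(v(t))-\beta(v(t-h))\|_\infty\le2a_1N\eta^s+Ph^{s/\gamma}+ChN\eta^{s-\gamma},$$

which proves (5.3).

**Step II: Time averages.** The function $w(t)=h^{-1}(\psi(t)-\psi(t-h))$ is an average of $v$, so $[w]_s\le N$. Subtracting (5.1) at the times $t$ and $t-h$ and using the mean value theorem, we find

$$w_t+\mu\Lambda^\gamma w=f,\qquad\frac b{a_1}\le\mu(t,x)\le\frac b{a_0},\qquad|f|\le\frac{P}{a_0}h^{s/\gamma-1}.$$

We claim that, for suitable $s$ and $C_3$, and for every $R>0$,

$$\sup_{t_0\le t\le T'}[w]_{2s}\le M_0+NR^{-s}+C_3Ph^{s/\gamma-1}R^{\gamma-2s}. \tag{5.5}$$

Otherwise $[w]_{2s}$ reaches, at a first time after $t_0$, some value $\bar N$ larger than the right-hand side. Since $w$ is smooth and decays at infinity, there are points $x\ne x'$ at that time with

$$w(x)-w(x')=\bar Nr^{2s},\qquad r=|x-x'|,\qquad\partial_t\big(w(x)-w(x')\big)\ge0 .$$

From $\bar Nr^{2s}\le Nr^s$ we get $r<R$. Set $\bar w=w/\bar N$ and

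$$D(y)=\bar w(x')+|y-x'|^{2s}-\bar w(y),\qquad D'(y)=\bar w(y)-\bar w(x)+|y-x|^{2s}.$$

These functions are nonnegative, and $D(x)=D'(x')=0$.

By homogeneity, $\Lambda^\gamma|\cdot|^{2s}=\omega(s)|\cdot|^{2s-\gamma}$ away from the origin. Dominated convergence in (A.1) shows that $\omega(s)\to0$ as $s\to0$. The same formula gives

$$\Lambda^\gamma\bar w(x)=\omega r^{2s-\gamma}+c_{n,\gamma}\int\frac{D(y)\,dy}{|y-x|^{n+\gamma}},\qquad-\Lambda^\gamma\bar w(x')=\omega r^{2s-\gamma}+c_{n,\gamma}\int\frac{D'(y)\,dy}{|y-x'|^{n+\gamma}} .$$

On the annulus $2r\le|y-x|\le3r$,

$$D(y)+D'(y)=|y-x'|^{2s}+|y-x|^{2s}-r^{2s}\ge r^{2s}.$$

Consequently, with $c_1>0$ independent of $s$,

$$\mu(x)\Lambda^\gamma w(x)-\mu(x')\Lambda^\gamma w(x')\ge\big(2c_1-2b|\omega(s)|/a_0\big)\bar Nr^{2s-\gamma}.$$

We fix $s$ so small that the bracket is at least $c_1$, and take $C_3=2/(c_1a_0)$. Then

$$\partial_t\big(w(x)-w(x')\big)\le-c_1\bar NR^{2s-\gamma}+2\|f\|_\infty<0,$$

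a contradiction. This proves (5.5).

**Step III: Return to $v$.** Let $t\ge t_0$, $r=|x-x'|$, and $\vartheta\in(0,1)$. If $(\vartheta r)^\gamma\le h_0$, we choose $h=(\vartheta r)^\gamma$ and $R=r/\vartheta$. By (5.3), $\|v-w\|_\infty\le C(N+P)(\vartheta r)^s$. Together with (5.5), this yields

$$\frac{|v(t,x)-v(t,x')|}{r^s}\le C(N+P)\vartheta^s+N\vartheta^s+C_3P\vartheta^{3s-2\gamma}+M_0r^s .$$

We fix $\vartheta$ so that the total coefficient of $N$ is at most $1/2$. If $(\vartheta r)^\gamma>h_0$, the quotient is at most $C(h_0)\|v\|_\infty$. Taking the supremum gives (5.4). ∎

### 5.2. Proof of Proposition 4.1

In either case, $a_0\le\beta'\le a_1$ on the range of $v$ for some $a_0,a_1>0$, and $\sigma z$ is bounded. Take $s$ from Lemma 5.1, $t_0=T/2$, and $T'\in(t_0,T)$. Set $X=1+\sup_{t\le T'}\|v\|_{C^s}$. All suprema below are over $[0,T']$, and the constants do not depend on $T'$.

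**Step I: Regularity in space.** For $j\ge0$, Duhamel's formula for (5.2) and Lemma A.2 give

$$\|\Delta_jp(t)\|_\infty\le C\|\Delta_jp(0)\|_\infty+C\sup\|\Delta_jq\|_\infty+C\|g\|_{L^\infty(0,T)}\int_0^t\|\Delta_j(p-q)\|_\infty\,dt' .$$

By Gronwall's lemma,

$$\|\Delta_jp\|_\infty\le C2^{-js}\big(1+\sup\|q\|_{C^s}\big). \tag{5.6}$$

Since $b\Lambda^\gamma\psi=p-q$, we have $\|\Delta_jz\|_\infty\le C2^{j(1-\gamma)}\|\Delta_j(p-q)\|_\infty$. Also $\|\Delta_{-1}z\|_\infty\le CX$, because $z_t=\nabla v$. Hence

$$\sup\|z\|_{C^{\gamma-1+s}}\le C\big(X+\sup\|q\|_{C^s}\big),\qquad\|q\|_{C^s}\le CX+C\|\sigma z\|_\infty\|z\|_{C^s}.$$

If $\sigma\neq0$, then $z$ is bounded. As $\gamma>1$, interpolation then allows us to absorb $\|z\|_{C^s}$. In all cases,

$$\sup\big(\|z\|_{C^{\gamma-1+s}}+\|q\|_{C^s}\big)\le CX. \tag{5.7}$$

**Step II: Regularity in time.** Let $h\le\min(1,t_0)$. From (5.6), (5.7), $p_t=\operatorname{div}(z-g*z)$, and $z_t=\nabla v$, we infer

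$$\|p(t)-p(t-h)\|_\infty\le CX\Big(h+\sum_{j\ge0}\min\big(2^{-js},h2^{j(2-\gamma-s)}\big)\Big)\le CXh^{s/(2-\gamma)},$$

$$\|z(t)-z(t-h)\|_\infty\le CX\sum_{j\ge-1}\min\big(2^{-j(\gamma-1+s)},h2^{j(1-s)}\big)\le CXh^{(\gamma-1+s)/\gamma}.$$

Both exponents exceed $s/\gamma$, again because $\gamma>1$. Lemma 5.1 therefore applies with $P=CXh_0^{\varsigma}$ for some $\varsigma>0$. Choosing $h_0$ small, we obtain

$$X\le C\big(1+\sup\|v\|_\infty\big). \tag{5.8}$$

**Step III: Conclusion.** If $v$ is assumed bounded, (5.8) and (5.7) prove the claim. Under (N), put $\mathcal B(v)=\int_0^v y\beta'(y)\,dy\ge a_0v^2/2$. Testing (3.3) with $2v$ gives

$$\frac d{dt}\int\big(2\mathcal B(v)+|z|^2-2z\cdot(g*z)\big)\,dx\le-2\int z\cdot\big(g(0)z+g'*z\big)\,dx .$$

Thus $\|U\|_2$ is bounded on $[0,T)$ by Gronwall's lemma. Inserting $\|v\|_\infty\le\delta[v]_s+C_\delta\|v\|_2$ into (5.8), with $\delta$ small, bounds $X$.

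Finally, assume (N), $g=0$, and $T_*=\infty$, and take $t_0=1$. No use of Gronwall's lemma is needed now. The norm $\|U\|_2$ is uniformly bounded, and $\|\Delta_{-1}z\|_\infty\le C\|z\|_2$. All constants above are therefore uniform for $T'<\infty$, and (5.3) gives the Hölder continuity in time. ∎

### 5.3. Proof of Proposition 4.2

All integrals below are over $(0,t)$ with $t<T$, and the constants are independent of $t$. Set

$$Y(t)=\int\big(\|q\|_{H^m}^2+\|v\|_{H^m}^2+\|\psi\|_{H^{m+\gamma}}^2\big),\qquad Z=\|q\|_2^2+\|\psi\|_2^2 .$$

We take the Fourier transform of (5.2). Young's inequality in time, the bound (4.4) for $g*(p-q)$, and Gronwall's lemma give $\int\|p\|_{H^m}^2\le C+C\int\|q\|_{H^m}^2$. Hence

$$\int\|\psi\|_{H^{m+\gamma}}^2\le C+C\int\big(\|q\|_{H^m}^2+Z\big). \tag{5.9}$$

Since $v=\beta^{-1}(q+\sigma|z|^2)$, Lemma A.1 yields

$$\|v\|_{H^j}\le C\big(\|q\|_{H^j}+\|\psi\|_{H^{j+1}}\big),\qquad j=0,m. \tag{5.10}$$

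For $|\kappa|=m$, Lemmas A.1 and A.4 give

$$\|\partial^\kappa q-a\,\partial^\kappa v\|_2\le C\mathcal L,\qquad\mathcal L=\|v\|_{H^{m-s/m}}+\|\psi\|_{H^{m+1}} .$$

Thus $(\partial^\kappa v,\partial^\kappa q)_{L^2}\ge c_2\|\partial^\kappa q\|_2^2-C\mathcal L^2$ for some $c_2>0$. We apply $\partial^\kappa$ to

$$q_t+b\Lambda^\gamma v=-\Lambda^2(\psi-g*\psi)$$

and test with $\Lambda^{-\gamma}\partial^\kappa q$. As $2-\gamma<1$, the right-hand side is controlled by the $H^{m+1}$ norms of $\psi$ and $g*\psi$. We obtain

$$\int\|q\|_{H^m}^2\le C+C\int(\mathcal L^2+Z). \tag{5.11}$$

The norms in $\mathcal L$ are of strictly lower order than those in $Y$. By (5.9)–(5.11) and interpolation, $Y\le C+C\int Z$. On the other hand, the equations for $q_t$ and $\psi_t$ give $Z(t)\le C+CY(t)$. Gronwall's lemma now bounds $Y$. ∎

## 6. A two-sided oscillation estimate for rough balance laws

We turn to system (4.1). In this section constants depend only on $F$ and $\gamma$, while $C_\eta$ and $O_\eta$ may also depend on $\eta$. Set

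$$\theta=\frac{1-\gamma}2,\qquad d(t)=\min(t,T-t),\qquad\Omega(t,\ell)=\frac{\ell}{d(t)}+B^{1/2}\ell^\theta .$$

**Theorem 6.1.** *There are $\varepsilon_2,K_0>0$ such that, under the assumptions of Proposition 4.4,*

$$|W(t,x)-W(t,x')|\le K_0\,\Omega(t,|x-x'|)\qquad(0<t<T).$$

For scalar laws with bounded sources, a Hölder estimate with exponent $1/2$ is proved in [5]. The one-sided averages in Step III below go back to Dafermos [9], and the weight $\mu$ to Lax [15].

*Proof.* Let $K$ be the best constant in the inequality. It is finite because $W$ is Lipschitz. Suppose that $K>K_0$, where $K_0\ge1$ is large and $\varepsilon_2$ is small.

**Step I: Rescaling.** Choose $t_0$, $x_0$, and $\ell>0$ such that

$$A:=|W(t_0,x_0+\ell)-W(t_0,x_0)|\ge\tfrac12K\Omega(t_0,\ell).$$

Then

$$A\le2\varepsilon_2,\qquad\ell\le\frac{2Ad(t_0)}K\le1,\qquad B\ell^{1-\gamma}\le\frac{4A^2}{K^2}.$$

Replace $W$ by $W(t_0+\ell t,x_0+\ell x)$, and rescale $S$ accordingly. For $|t|\le K/(4A)$ we have $d(t_0+\ell t)\ge d(t_0)/2$. On this interval, therefore,

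$$|W(t,x)-W(t,x')|\le4A\max\big(|x-x'|,|x-x'|^\theta\big),\qquad\|\varphi_\eta\star S\|_\infty\le4A^2K^{-2}\eta^{-\gamma}, \tag{6.1}$$

while $|W(0,1)-W(0,0)|=A$.

**Step II: Mollified Riemann invariants.** Let $\widehat W=\varphi_\eta\star W$ with $0<\eta\le1$. It obeys the first bound in (6.1), and

$$|\widehat W-W|\le4A\eta^\theta,\qquad\widehat W_x=O_\eta(A).$$

By Lemma A.5,

$$\widehat W_t+F(\widehat W)_x=\mathcal R_x+\varphi_\eta\star S,\qquad|\mathcal R|\le CA^2\eta^{2\theta},\qquad\mathcal R_x=O_\eta(A^2).$$

Choose $i$ such that $|r_i(W(0,1))-r_i(W(0,0))|\ge c_0A$, where $c_0=c_0(F)>0$, and let $j\neq i$. Write $r=r_i(\widehat W)$ and $\lambda=\lambda_i(\widehat W)$. Then

$$r_t+\lambda r_x=\nabla r_i(\widehat W)\cdot(\mathcal R_x+\varphi_\eta\star S)=O_\eta(A^2), \tag{6.2}$$

and the analogous equation holds for the $j$-th invariant.

Let $\mu>0$ be a smooth solution on $Q$ of the linear ordinary differential equation

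$$(\lambda_i-\lambda_j)\frac{\partial\mu}{\partial r_j}+\mu\frac{\partial\lambda_i}{\partial r_j}=0,$$

and put $\nu=\mu\,\partial\lambda_i/\partial r_i>0$. We evaluate both functions at $\widehat W$. By (6.2) and its analogue, the derivative of the $j$-th invariant cancels in

$$H:=\mu_t+(\lambda\mu)_x=\nu r_x+O_\eta(A^2). \tag{6.3}$$

Set $N=4\max_Q\mu/(c_0\min_Q\nu)$. We require $K_0\ge4N$, so that all these bounds hold for $|t|\le N/A$.

**Step III: The invariant is almost constant on characteristics.** Let $\xi$ be an $i$-characteristic of $\widehat W$. For $0<|h|\le1$, define $\xi_h(t)$ and $\bar r_h(t)$ by

$$\int_\xi^{\xi_h}\mu\,dx=h,\qquad\bar r_h=\frac1h\int_\xi^{\xi_h}r\mu\,dx .$$

Then $|\xi_h-\xi|\le C|h|$, and hence $|\bar r_h-r(\xi)|\le CA|h|^\theta$. Differentiating the first identity gives $\mu(\dot\xi_h-\lambda)|_{\xi_h}=-\int_\xi^{\xi_h}H\,dx$. Consequently,

$$h\frac{d\bar r_h}{dt}=\int_\xi^{\xi_h}\mu(r_t+\lambda r_x)\,dx+\int_\xi^{\xi_h}\big(r-r(\xi_h)\big)H\,dx .$$

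In the first integral we use (6.2) and integrate $\mathcal R_x$ by parts. The boundary terms are at most $CA^2\eta^{2\theta}$, and the rest is $O_\eta(A^3+A^2K^{-2})$.

Since $\nu$ varies by $O(A)$ on the interval, (6.3) shows that the second integral equals

$$-\tfrac12\nu(\xi)\big(r(\xi)-r(\xi_h)\big)^2+O_\eta(A^3).$$

Its main term is nonpositive for either sign of $h$. Thus

$$h\frac{d\bar r_h}{dt}\le CA^2\eta^{2\theta}+C_\eta A^2(A+K^{-2}).$$

Positive $h$ bounds the increase of $r(t,\xi(t))$, and negative $h$ bounds its decrease. For every $h\in(0,1]$ and $|t|\le N/A$, we conclude that

$$|r(t,\xi(t))-r(0,\xi(0))|\le A\Big(Ch^\theta+\frac Nh\big(C\eta^{2\theta}+C_\eta(A+K^{-2})\big)\Big). \tag{6.4}$$

**Step IV: A contradiction.** Let $\xi^0$ and $\xi^1$ be the $i$-characteristics through $(0,0)$ and $(0,1)$. We choose first $h$, then $\eta$, and then $\varepsilon_2$ and $K_0^{-1}$ small. By (6.4), the difference $r(\xi^1)-r(\xi^0)$ then keeps its sign and has modulus at least $c_0A/2$ for $|t|\le N/A$.

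Consider $L(t)=\int_{\xi^0}^{\xi^1}\mu\,dx$. As long as $L\le\max_Q\mu$, which holds at $t=0$, identity (6.3) gives

$$\dot L=\int_{\xi^0}^{\xi^1}H\,dx=\nu(\xi^0)\big(r(\xi^1)-r(\xi^0)\big)+O_\eta(A^2).$$

After decreasing $\varepsilon_2$ once more, $\dot L$ has a fixed sign and $|\dot L|\ge\frac14c_0A\min_Q\nu$. In one of the two time directions, $L$ therefore decreases to zero within time $N/A$. This is impossible, because characteristics of the Lipschitz function $\widehat W$ do not meet. ∎

### Proof of Proposition 4.4

We mollify on a scale that vanishes at both ends of the time interval. Put

$$D(t)=\frac{t(T-t)}{T^2},\qquad\eta(t)=\delta TD(t)^{2-\gamma},\qquad\widetilde W(t)=\varphi_{\eta(t)}\star W(t).$$

With $\widetilde W=W$ at $t=0$ and $t=T$, this function is continuous, uniformly Lipschitz in $x$, and bounded by $\varepsilon_2$.

Since $d\ge TD$, Theorem 6.1 bounds the oscillation of $W(t)$ on intervals of length $2\eta(t)$ by $C\omega$, where

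$$\omega=\delta D^{1-\gamma}+B^{1/2}\eta^\theta .$$

Note also that $|\dot\eta|\le2\delta D^{1-\gamma}\le2\omega$. For $0<t<T$,

$$\widetilde W_t+F(\widetilde W)_x=\mathcal R_x+\varphi_\eta\star S+\dot\eta\,(\partial_\eta\varphi_\eta)\star W .$$

The kernel $\partial_\eta\varphi_\eta$ has mean zero and $L^1$ norm $C/\eta$. By Lemma A.5 and (4.2), the right-hand side is at most

$$C\frac{\omega^2}\eta+B\eta^{-\gamma}\le C\frac\delta TD^{-\gamma}+CB(\delta T)^{-\gamma}D^{-\gamma(2-\gamma)} .$$

Both exponents $\gamma$ and $\gamma(2-\gamma)$ are less than one. The time integral of this bound is therefore at most $C(\delta+BT^{1-\gamma}\delta^{-\gamma})$. Multiplying the equation by $\nabla r_i(\widetilde W)$ and integrating along an $i$-characteristic proves (4.3). ∎

## 7. Energy analysis near the origin

It remains to prove Proposition 4.3. We use energies on rapidly shrinking balls, as in abstract Cauchy–Kovalevskaya arguments.

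**Step I: Local norms.** Let $M\ge1$ be a large constant and $T_0=1/M$. Set $R(t,x)=\frac14(3-|x|-Mt)$ and, for $T'\le T$,

$$\mathcal K(T')=\sup\Big\{R(t,x)^{m-n/2}\|\nabla^mU(t)\|_{L^2(B(x,R(t,x)))}:\ t\le T',\ R(t,x)>0\Big\}.$$

This function is continuous, and $\mathcal K(0)=0$. Suppose that $\mathcal K=\mathcal K(T')\le1$, and put $\mathcal N=\mathcal K+\bar\varepsilon$. We take $\varepsilon_1\le1/2$ with $[-\varepsilon_1,\varepsilon_1]\subset I$. The constants below do not depend on $M$.

Fix $x_0$ and $t\le T'$ with $R=R(t,x_0)>0$. Primed norms refer to the variable $y=(x-x_0)/R$. The ball $B(x_0,3R)$ is covered by boundedly many balls from the definition of $\mathcal K$, with radii comparable to $R$. At earlier times these radii are larger. Since $m>n/2$ and $|U|\le\bar\varepsilon$, interpolation yields

$$\|U(t')\|'_{H^m(B_3)}\le C\mathcal N\qquad(t'\le t). \tag{7.1}$$

**Step II: The nonlocal term.** Let $\chi_0(y)\in[0,1]$ be smooth, radially nonincreasing, supported in $B_2$, and equal to $1$ on $B_1$. Let $\chi_1\in C_c^\infty(B_3)$ equal $1$ near $\overline B_2$.

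By (A.1), every $y$-derivative of $\Lambda_y^\gamma((1-\chi_1)v)$ is $O(\bar\varepsilon)$ on $B_2$. Since $\gamma<1$, it follows from (7.1) that $\|\Lambda_y^\gamma v\|'_{H^{m-1}(B_2)}\le C\mathcal N$. As $R\le1$, equation (3.3) then gives

$$\|Rv_t\|'_{H^{m-1}(B_2)}\le C\mathcal N. \tag{7.2}$$

The commutator $[\chi_0,\Lambda_y^\gamma]$ is bounded on $L^2$. Indeed, it vanishes for $\gamma=0$, and otherwise its kernel is at most $C\min(1,|y-y'|)\,|y-y'|^{-n-\gamma}$. For $|\kappa|=m$ and $f=\partial_y^\kappa(\chi_1v)$, we thus have

$$\int\chi_0^2f\Lambda_y^\gamma f\,dy\ge\|\Lambda_y^{\gamma/2}(\chi_0f)\|_2^2-C\|f\|_2^2 .$$

Together with the bound on the far part, this gives

$$\int\chi_0^2\,\partial_y^\kappa v\;\Lambda_y^\gamma\partial_y^\kappa v\,dy\ge-C\mathcal N^2. \tag{7.3}$$

**Step III: The energy estimate.** Put $\chi(t,x)=\chi_0((x-x_0)/R(t,x_0))$ and

$$e(t)=\sum_{|\kappa|=m}\int\chi^2e_\kappa\,dx .$$

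Then $e(0)=0$, and $-CM/R\le\partial_t\chi^2\le0$. We multiply (3.4) by $\chi^2$ and integrate in space.

The term $(\partial_t\chi^2)(a\tilde v^2+|\tilde z|^2)$ is nonpositive. The remaining term with $\partial_t\chi^2$ contains $g*\tilde z$ and so gains a factor $T\le1/M$. The diffusion is handled by (7.3). All other terms are bounded by (7.1), (7.2), and the Sobolev product rule on $B_2$. Returning to the variable $x$, we obtain

$$e'(t)\le C\mathcal N^2R(t,x_0)^{n-2m-1}.$$

Since $\partial_tR=-M/4$, integration gives $e(t)\le CM^{-1}\mathcal N^2R^{n-2m}$. The memory part of $e$ obeys the same bound, again because $T\le1/M$. Taking the supremum over $x_0$ and $t$, we arrive at

$$\mathcal K^2\le CM^{-1}(\mathcal K+\bar\varepsilon)^2 .$$

For large $M$ this implies $\mathcal K\le\bar\varepsilon\le1/2$. By continuity, $\mathcal K(T)\le\bar\varepsilon$. On $[0,T]\times B_1$ we have $R\ge1/4$, so (7.1), (7.2), $z_t=\nabla v$, and Sobolev embedding prove the proposition. ∎

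This completes the proof of Theorem 3.1.

## Conclusion and outlook

We have shown that attenuation growing linearly with the frequency separates shock formation from regularity for the Kuznetsov and Westervelt equations. The threshold is the same in all dimensions and is unaffected by relaxation kernels in $W^{1,1}_{\mathrm{loc}}[0,\infty)$.

Several questions remain. At $\alpha=1/2$ the fractal Burgers equation is regular for all data [14], whereas our result for (3.1) covers only small amplitudes. At this order the two time scales in (5.1)–(5.2) coincide, so a new idea seems necessary. For $\alpha<1/2$, it would be interesting to remove the radial symmetry, to describe the singular profile, and to continue the solution past the shock.

## Appendix A. Auxiliary inequalities

**Lemma A.1** (see [24, Chapter 13]). *For $1\le|\kappa|\le j$,*

$$\|uw\|_{H^j}\lesssim\|u\|_\infty\|w\|_{H^j}+\|w\|_\infty\|u\|_{H^j},$$

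$$\|[\partial^\kappa,u]w\|_2\lesssim\|\nabla u\|_\infty\|w\|_{H^{j-1}}+\|w\|_\infty\|\nabla u\|_{H^{j-1}} .$$

*If $\Phi$ is smooth, $\Phi(0)=0$, and $u$ ranges in a fixed compact subset of the domain of $\Phi$, then $\|\Phi(u)\|_{H^j}\lesssim\|u\|_{H^j}$.*

**Lemma A.2** (see [3, Chapter 2] and [12]). *For $0<s<1$, the norm $\|u\|_{C^s}$ is equivalent to $\sup_j2^{js}\|\Delta_ju\|_\infty$. For $j\ge0$, $\varsigma\in\mathbb R$, and $0<\mu<2$,*

$$\|\Lambda^\varsigma\Delta_ju\|_\infty\lesssim2^{j\varsigma}\|\Delta_ju\|_\infty,\qquad\|e^{-t\Lambda^\mu}\Delta_ju\|_\infty\lesssim e^{-c_\mu t2^{j\mu}}\|\Delta_ju\|_\infty,$$

*with $c_\mu>0$.*

For $0<\gamma<2$ we use the representation

$$\Lambda^\gamma u(x)=c_{n,\gamma}\,\mathrm{p.v.}\!\int\frac{u(x)-u(y)}{|x-y|^{n+\gamma}}\,dy,\qquad c_{n,\gamma}>0. \tag{A.1}$$

Splitting this integral at a suitable radius gives the following bound.

**Lemma A.3.** *For $0\le\gamma<1$ and $p\in\{1,\infty\}$, we have $\|\Lambda^\gamma u\|_p\lesssim\|u\|_p^{1-\gamma}\|\nabla u\|_p^\gamma$.*

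**Lemma A.4.** *Let $0<s<1$ and $|\kappa|=m$. Then*

$$\|\partial^\kappa\beta(v)-\beta'(v)\partial^\kappa v\|_2\le C(\|v\|_{C^s})\,\|v\|_{H^{m-s/m}} .$$

*Proof.* The difference is a sum of terms $\beta^{(l)}(v)\,\partial^{\kappa_1}v\cdots\partial^{\kappa_l}v$ with $1\le|\kappa_\iota|\le m-1$ and $\sum|\kappa_\iota|=m$. For $1\le i\le m-1$, Bernstein's and Hölder's inequalities give

$$\|\nabla^i\Delta_jv\|_{2m/i}\lesssim2^{ji}\|\Delta_jv\|_2^{i/m}\|\Delta_jv\|_\infty^{1-i/m}\lesssim2^{-js/m^2}\|v\|_{H^{m-s/m}}^{i/m}\|v\|_{C^s}^{1-i/m}.$$

We sum over $j$ and apply Hölder's inequality to each product. ∎

**Lemma A.5** (cf. [8]). *Let $W:\mathbb R\to\mathbb R^2$ take values in a fixed closed ball on which $F$ is smooth, and have oscillation at most $\omega$ on intervals of length $2\eta$. Then $\mathcal R=F(\varphi_\eta\star W)-\varphi_\eta\star F(W)$ satisfies*

$$|\mathcal R|+\eta|\mathcal R_x|\le C\omega^2 .$$

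*Proof.* Fix $x$ and put $\overline W=(\varphi_\eta\star W)(x)$. The function

$$\Gamma(y)=F(W(y))-F(\overline W)-DF(\overline W)\big(W(y)-\overline W\big)$$

is $O(\omega^2)$ for $|y-x|\le\eta$. Moreover, $\mathcal R(x)=-(\varphi_\eta\star\Gamma)(x)$ and $\mathcal R_x(x)=-(\varphi_\eta'\star\Gamma)(x)$. ∎

## References

1. N. Alibaud, J. Droniou, J. Vovelle, *Occurrence and non-appearance of shocks in fractal Burgers equations*, J. Hyperbolic Differ. Equ. 4 (2007).
2. S. Alinhac, *Blowup of small data solutions for a quasilinear wave equation in two space dimensions*, Ann. of Math. 149 (1999).
3. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
4. T. Boudjeriou, M. Winkler, *Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data*, arXiv:2609.02795.
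5. L. Caravenna, E. Marconi, A. Pinamonti, *Hölder regularity of continuous solutions to balance laws and applications in the Heisenberg group*, arXiv:2311.14518.
6. W. Chen, S. Holm, *Fractional Laplacian time-space models for linear and nonlinear lossy media exhibiting arbitrary frequency power-law dependency*, J. Acoust. Soc. Am. 115 (2004).
7. D. Christodoulou, *The Formation of Shocks in 3-Dimensional Fluids*, EMS, 2007.
8. P. Constantin, W. E, E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).
9. C. M. Dafermos, *Continuous solutions for balance laws*, Ric. Mat. 55 (2006).
10. A. Dekkers, A. Rozanova-Pierrat, *Cauchy problem for the Kuznetsov equation*, Discrete Contin. Dyn. Syst. 39 (2019).
11. H. Dong, D. Du, D. Li, *Finite time singularities and global well-posedness for fractal Burgers equations*, Indiana Univ. Math. J. 58 (2009).
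12. T. Hmidi, S. Keraani, *Global solutions of the super-critical 2D quasi-geostrophic equation in Besov spaces*, Adv. Math. 214 (2007).
13. H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).
14. A. Kiselev, F. Nazarov, R. Shterenberg, *Blow up and regularity for fractal Burgers equation*, Dyn. Partial Differ. Equ. 5 (2008).
15. P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964).
16. P. Lehner, M. Meliani, *Well-posedness of a first-order formulation for fractionally damped nonlinear acoustics*, arXiv:2606.00899.
17. R. C. MacCamy, *A model for one-dimensional, nonlinear viscoelasticity*, Quart. Appl. Math. 35 (1977).
18. M. Meliani, B. Said-Houari, *Global existence for a fractionally damped nonlinear Jordan–Moore–Gibson–Thompson equation*, arXiv:2507.01538.
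19. K. Mizohata, S. Ukai, *The global existence of small amplitude solutions to the nonlinear acoustic wave equation*, J. Math. Kyoto Univ. 33 (1993).
20. V. Nikolić, B. Said-Houari, *Asymptotic behavior of nonlinear sound waves in inviscid media with thermal and molecular relaxation*, arXiv preprint, December 2020.
21. V. Nikolić, M. Winkler, *$L^\infty$ blow-up in the Jordan–Moore–Gibson–Thompson equation*, arXiv:2402.01595.
22. S.-J. Oh, F. Pasqualotto, *Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation*, arXiv:2107.07172.
23. L. Silvestre, *On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion*, Adv. Math. 226 (2011).
24. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
25. B. E. Treeby, B. T. Cox, *Modeling power law absorption and dispersion for acoustic propagation using the fractional Laplacian*, J. Acoust. Soc. Am. 127 (2010).
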